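\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\Haus}{\mathscr H^{N-1}}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Hs}{\mathsf H}
\newcommand{\di}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
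\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[Widom's formula across the edge of the droplet]{Widom's formula for fermions in a Lipschitz trap\\ and entanglement across the edge of the droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a trapping potential $V$ on $\R^N$, $N\ge2$, we prove Widom's trace formula for the compression of the Fermi projection of $-h^2\Delta+V$ to any bounded set $E$ of finite perimeter. The potential is only required to be Lipschitz near $\overline E$, and the boundary of $E$ may cross, or run along, the edge of the classically allowed region. For $N\ge3$ every Fermi energy is admitted, critical or not. For $N=2$ we impose an integrability condition which holds at regular energies and at almost every energy. As a consequence, we obtain the logarithmically enhanced area law for the entanglement entropy with its exact coefficient. The proof uses no parametrix: we dominate the trace, scale by scale, by a Bourgain--Brezis--Mironescu (BBM) energy, and we compute its blow-ups by commutator identities.
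\end{abstract}

\maketitle

\section{Introduction}

\subsection{Framework}

We let $N\ge2$ and $\mu>0$, and we fix a non-negative potential $V\in L^1_{\rm loc}(\R^N)$ which is \emph{trapping}, meaning that $\{V\le\mu'\}$ is bounded for some $\mu'>\mu$. For $h>0$, we consider the form sum $H_h$ and its \emph{Fermi projection} $\Pi_h$,
\[
H_h=-h^2\Delta+V,\qquad \Pi_h=\chi_{(-\infty,\mu]}(H_h).
\]
The projection $\Pi_h$ has finite rank. It describes the ground state of a gas of free fermions which, as $h\to0^+$, fills the \emph{droplet} $\{V<\mu\}$.

Given a bounded measurable set $E\subset\R^N$ and $f\colon[0,1]\to\R$ with $f(0)=f(1)=0$, we are interested in $\tr f(S_h)$, where $S_h=\chi_E\Pi_h\chi_E$. The choice $f_0(t)=t(1-t)$ gives the variance of the number of particles in $E$, while
\[
s_1(t)=-t\log t-(1-t)\log(1-t),
\qquad
s_\alpha(t)=\frac{\log(t^\alpha+(1-t)^\alpha)}{1-\alpha}\quad(0<\alpha\ne1)
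\]
give the von Neumann and R\'enyi \emph{entanglement entropies} of $E$. By \emph{Widom's formula} we mean the limit
\begin{equation}\label{eq:widom}
\lim_{h\to0^+}\frac{\tr f(S_h)}{(2\pi h)^{1-N}|\log h|}=\mathscr P(E)\,\mathscr I(f),
\end{equation}
where
\[
\mathscr P(E)=\frac{\omega_{N-1}}{2\pi^2}\int_{\partial^*E}(\mu-V)_+^{\frac{N-1}2}\di\Haus,
\qquad
\mathscr I(f)=\int_0^1\frac{f(t)}{t(1-t)}\di t.
\]
Here $\partial^*E$ is the reduced boundary of $E$ and $\omega_{N-1}$ is the volume of the unit ball of $\R^{N-1}$.

Formulas of this type go back to Landau and Widom~\cite{LW80} and to Widom~\cite{W82}. When $\Pi_h$ is replaced by a Fourier multiplier, the higher-dimensional formula conjectured in~\cite{W82} is a theorem of Sobolev~\cite{So13,So15}. Its relevance to entanglement was discovered in~\cite{GK06} and made rigorous in~\cite{LSS14}. In the same translation-invariant setting, we refer to~\cite{FLSS} for polynomial $f$ and sets of finite perimeter, and to~\cite{KL26,Az26} for rough $f$ and uniform eigenvalue bounds. For one-dimensional periodic potentials and for compactly supported perturbations of the Laplacian, see~\cite{PS18} and~\cite{MS23}, respectively.

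\subsection{Rough traps and the edge of the droplet}

For trapped fermions, formula~\eqref{eq:widom} was conjectured by Deleporte and Lambert~\cite[Conj.~1]{DL24}.\footnote{The arXiv version of the conjecture has an additional factor $2$. The constant in~\eqref{eq:widom} is the one consistent with~\cite[Th.~1]{DL24}.} They assume that $V$ is $C^\infty$ around the droplet, that $\mu$ is a regular value of $V$, and that $E$ is smooth and compactly contained in the droplet. Under these assumptions, using Fourier integral operators, they prove~\eqref{eq:widom} for $f=f_0$ and find the order of the entropy up to a factor $\log|\log h|$. They also state, after~\cite[Th.~1]{DL24}, the expectation that the variance asymptotics remain valid for piecewise smooth sets in arbitrary position. This includes the most natural partition of a trapped gas, in which the cloud is cut into two halves.

Widom asymptotics for Schr\"odinger spectral projections are also the subject of the very recent preprint~\cite{MZ26} by Ma and Zheng, whose full text was not available to us. We therefore claim no priority in the setting of~\cite[Conj.~1]{DL24}, that is, for smooth potentials and smooth sets inside the droplet.

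Our aim is to prove~\eqref{eq:widom} outside that setting: for sets in arbitrary position, for potentials so rough that the classical flow need not be well defined, and at critical energies. We work under the following assumption.

\begin{itemize}
\item[(H)] The potential $V$ is Lipschitz on a bounded open set $\Omega\supset\overline E$. If $N=2$, then also
\begin{equation}\label{eq:plane}
\int_\Omega|V-\mu|^{-a}\di x<\infty\quad\text{for every}\ a\in(0,1).
\end{equation}
\end{itemize}

By Tonelli's Theorem, condition~\eqref{eq:plane} holds for almost every $\mu$. It also holds if $V$ is $C^1$ near $\overline\Omega$ and $\mu$ is a regular value. For $N\ge3$ there is no condition on $\mu$, and the level set $\{V=\mu\}$ may even have interior points.

\begin{theorem}\label{thm:main}
Let $E\subset\R^N$ be a bounded set of finite perimeter and assume {\rm(H)}. Then~\eqref{eq:widom} holds for every Borel function $f\colon[0,1]\to\R$ which is continuous almost everywhere and satisfies $|f|\le Cf_0^\gamma$ for some $C>0$ and $\gamma>1-\frac1N$.
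\end{theorem}

The case $f=f_0$ confirms the expectation of~\cite{DL24} in all dimensions $N\ge2$, provided that $V$ is Lipschitz near $\overline E$. We do not know whether~\eqref{eq:plane} can be dropped, or how far the Lipschitz assumption can be relaxed.

Our reading of the variance follows the treatment of heat content-type energies by Gennaioli and Stefani~\cite{GS25}. They read such energies, including those with logarithmic scaling, as BBM energies~\cite{BBM01,D02}. The limit can then be found without a formula for the kernel: a scale-invariant bound on its tails suffices, together with the distribution of its mass over directions. The variance
\[
\tr f_0(S_h)=\int_E\int_{\R^N\setminus E}|\Pi_h(x,x')|^2\di x\di x'
\]
has the same form, although its kernel is not translation invariant. Both pieces of information have analogues for Lipschitz potentials. The tail bound (Lemma~\ref{lem:tails}) follows from a dilation identity and persists at the edge. The distribution over directions (Proposition~\ref{prop:transport}) follows from one more commutator identity.

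For general $f$, the trace is not a BBM energy. However, the contribution of each dyadic shell of energies below $\mu$ has a density which is \emph{dominated} by the density of a BBM energy of $\chi_E$. The BBM formula then shows that no mass is lost in the blow-up at $\partial^*E$ (Lemma~\ref{lem:bbm}). The blow-up is a family of one-dimensional problems indexed by the Fermi sphere, in agreement with the physical picture of~\cite{Sw10}.

\subsection{The plunge region}

Much rougher functions $f$ are allowed if $\partial E$ has finite upper Minkowski content, that is, if
\begin{equation}\label{eq:mink}
|\{x\in\R^N:\dist(x,\partial E)\le\ell\}|\le C\ell\quad\text{for all}\ \ell\in(0,1].
\end{equation}
This holds for Lipschitz domains and, by mollification, implies that $E$ has finite perimeter. For $t\in(0,\frac12]$, we let $f^*(t)$ be the supremum of $|f|$ on $[0,t]\cup[1-t,1]$.

\begin{theorem}\label{thm:plunge}
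Let $E\subset\R^N$ be bounded and assume {\rm(H)} and~\eqref{eq:mink}. The following hold:
\begin{enumerate}
\item[(i)] there exists $C>0$ such that, for all small $h>0$ and all $\delta\in(0,\frac12)$, the number of eigenvalues of $S_h$ in $(\delta,1-\delta)$ is at most
\[
Ch^{1-N}|\log\delta|\,\log\Big(2+\frac1{h|\log\delta|}\Big);
\]
\item[(ii)] formula~\eqref{eq:widom} holds for every bounded Borel function $f\colon[0,1]\to\R$ which is continuous almost everywhere and satisfies $\int_0^{1/2}f^*(t)\,t^{-1}\di t<\infty$.
\end{enumerate}
\end{theorem}

For Fourier multipliers, a bound of the form (i) was conjectured in~\cite{KL26}. It was proved there for unions of parallelepipeds, and in~\cite{Az26} in general. The condition on $f^*$, and the idea of decomposing $E$ according to the distance from $\partial E$, are taken from~\cite{KL26}. In place of Fourier analysis, we use a factorization based on finite speed of propagation.

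\subsection{Entanglement entropies}

We have $s_\alpha\le Cf_0^\gamma$ whenever $0<\gamma<\min\{\alpha,1\}$, and $\mathscr I(s_\alpha)=\frac{\pi^2}6(1+\frac1\alpha)$, see~\cite{LSS14}. The two theorems thus give the following area law.

\begin{corollary}
Let $E\subset\R^N$ be a bounded set of finite perimeter and assume {\rm(H)}. Then
\[
\lim_{h\to0^+}\frac{\tr s_\alpha(S_h)}{(2\pi h)^{1-N}|\log h|}
=\frac{\omega_{N-1}}{12}\Big(1+\frac1\alpha\Big)\int_{\partial^*E}(\mu-V)_+^{\frac{N-1}2}\di\Haus
\]
for every $\alpha>1-\frac1N$, and for every $\alpha>0$ if~\eqref{eq:mink} holds. In particular, if $\mathscr P(E)>0$, then the ratio of the von Neumann entropy to the number variance tends to $\pi^2/3$.
\end{corollary}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the notation, some standard facts, and the consequence of the BBM formula that we need. Section~\ref{sec:spectral} contains the spectral estimates for Lipschitz potentials. Theorems~\ref{thm:main} and~\ref{thm:plunge} are proved in Sections~\ref{sec:main} and~\ref{sec:plunge}, respectively.

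\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

Replacing $(V,h)$ by $(V/\mu,h/\sqrt\mu)$, from now on we assume that $\mu=1$. We take $h$ small and often omit it from the notation. Constants $C$ never depend on $h$ or on the scale parameters introduced below.

We set $\la x\ra=(1+|x|^2)^{1/2}$, $D=-i\nabla$ and $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\di x$, and we let $\mathcal S$ be the Schwartz class on $\R^N$. Scalar products are linear in the first entry. We write $\|\cdot\|$ for Hilbert space and operator norms, and $\|\cdot\|_{\Sch_q}$ for Schatten norms. For non-negative operators $A_i$, $A$ and a contraction $Z$, we have
\begin{equation}\label{eq:traces}
\tr\Big(\sum_iA_i\Big)^\gamma\le\sum_i\tr A_i^\gamma\quad(0<\gamma\le1),
\qquad
\tr(Z^*AZ)^p\le\tr (Z^*A^pZ)\quad(p\ge1).
\end{equation}
For the first inequality, see~\cite[Ch.~11]{BS87}. The second is Jensen's inequality, applied on each eigenvector of $Z^*AZ$.

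\subsection{The two projections}

Besides $S=\chi_E\Pi\chi_E$, we use $M=\Pi\chi_E\Pi$ and $T=\chi_{E^c}\Pi\chi_E$. The operators $S$ and $M$ have the same non-zero eigenvalues, and $f_0(S)=T^*T$. Since $f_0(t)\le\min\{t,1-t\}$, we have
\begin{equation}\label{eq:min}
\la f_0(M)v,v\ra\le\min\{\|\chi_Ev\|^2,\|\chi_{E^c}v\|^2\}\quad\text{whenever}\ v=\Pi v.
\end{equation}
Any such $v$ satisfies $\int V|v|^2\le\|v\|^2$, so a fixed fraction of its mass lies in $\{V\le\mu'\}$. Hence
\begin{equation}\label{eq:rank}
\rank\chi_I(H)\le C\|\chi_I(H)\chi_{\{V\le\mu'\}}\|_{\Sch_2}^2\quad\text{for every interval}\ I\subset[0,1].
\end{equation}
The kernel of $e^{-tH}$ is dominated by that of $e^{th^2\Delta}$, so in particular $\rank\Pi\le Ch^{-N}$.

\subsection{Model potentials}

Most of the analysis is carried out for the following class.

\begin{definition}
A \emph{model potential} is a Lipschitz function $V\colon\R^N\to[0,\infty)$ which equals a constant $c\ge2$ outside a compact set and is such that $\varrho\in L^p(\R^N)$ for all $p\in[1,2)$, where
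\[
\varrho=|V-1|^{-1/2}\chi_{\{V<2\}}\quad\text{if}\ N=2,\qquad\varrho=0\quad\text{if}\ N\ge3.
\]
\end{definition}

\begin{lemma}\label{lem:model}
If {\rm(H)} holds, then $V$ coincides with a model potential $\widetilde V$ near $\overline E$.
\end{lemma}

\begin{proof}
Pick $\zeta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $\overline E$, and let $V_c=\zeta V+(1-\zeta)c$ for $c\in[2,3]$. If $N\ge3$, any $c$ will do. If $N=2$ and $a\in(0,1)$, then on $\Omega$ we have
\[
\int_2^3|V_c-1|^{-a}\di c\le C_a\max\{\zeta|V-1|,1-\zeta\}^{-a}\le C_a(1+|V-1|^{-a}).
\]
By~\eqref{eq:plane} and Tonelli's Theorem, $V_c$ is a model potential for almost every $c$.
\end{proof}

Let $V$ be a model potential and let $g$ be a Borel function with $|g(\lambda)|\le C\la\lambda\ra^{-N/2}$. By the heat kernel bound, $g(H)$ maps $L^2$ to bounded continuous functions. We let $g(H)\delta_x\in L^2$ be the vector such that $\la v,g(H)\delta_x\ra=(\bar g(H)v)(x)$ for all $v\in L^2$. Then $\|g(H)\delta_x\|^2=\int|g|^2\di e_x$ for a measure $e_x$ on $[0,\infty)$, which satisfies
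\begin{equation}\label{eq:heat}
e_x([0,\lambda])\le Ch^{-N}\lambda^{N/2}\quad\text{for all}\ \lambda>0.
\end{equation}
Moreover, $\|Bg(H)\chi_A\|_{\Sch_2}^2=\int_A\|Bg(H)\delta_x\|^2\di x$ for bounded operators $B$ and measurable sets $A$.

As in~\cite{CGT82}, we use finite speed of propagation for $\cos(t\sqrt H)$ in the following form. Let $A^\ell=\{\dist(\cdot,A)\le\ell\}$. If $g\in L^1(\R)$ is even and $\supp\hat g\subset[-\ell/h,\ell/h]$, then
\begin{equation}\label{eq:speed}
g(\sqrt H)\chi_A=\chi_{A^\ell}\,g(\sqrt H)\chi_A.
\end{equation}
If $A$ is bounded, this operator does not change when $V$ is replaced by any non-negative $L^1_{\rm loc}$ potential equal to $V$ near $A^\ell$, by uniqueness for the wave equation.

\subsection{Domination by BBM energies}

Let $E$ be a bounded set of finite perimeter $P(E)$, with outer normal $\nu_E$. By De Giorgi's Theorem~\cite[Th.~3.59]{AFP00}, for $x\in\partial^*E$ the sets $(E-x)/r$ converge in $L^1_{\rm loc}$ to $\{y:y\cdot\nu_E(x)<0\}$ as $r\to0^+$. Their perimeter measures converge locally weakly$^\star$ to that of the half-space.

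We fix $K(z)=c_N\la z\ra^{-N-2}$ with $\int K=1$, we let $K_r=r^{-N}K(\cdot/r)$, and we set
\[
b_r(x)=\int_{\R^N}|\chi_E(x)-\chi_E(x')|\,K_r(x-x')\di x'\in[0,1].
\]
The BBM formula (see~\cite{D02} and~\cite[Secs.~3 and~4]{GS25}) states that
\begin{equation}\label{eq:bbm}
\sup_{r>0}\frac1r\int_{\R^N}b_r\di x=\lim_{r\to0^+}\frac1r\int_{\R^N}b_r\di x=P(E)\int_{\R^N}|z_1|\,K(z)\di z.
\end{equation}
Indeed, $r^{-1}\|\chi_E(\cdot+rz)-\chi_E\|_{L^1}$ is at most $|z\cdot\nabla\chi_E|(\R^N)$, and converges to it by lower semicontinuity. We turn~\eqref{eq:bbm} into a dominated convergence principle by a blow-up argument in the spirit of~\cite{FM92}.

\begin{lemma}\label{lem:bbm}
Let $r_n\to0^+$ and let $F_n,G_n\ge0$ be integrable functions such that
\[
F_n\le Cb_{r_n}+G_n\quad\text{and}\quad\|G_n\|_{L^1}=o(r_n).
\]
Assume that, for $\Haus$-a.e.\ $x\in\partial^*E$, the functions $y\mapsto F_n(x+r_ny)$ converge locally in measure to $\phi(x,y\cdot\nu_E(x))$, where $\phi\in L^1(\partial^*E\times\R)$. Then
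\[
\lim_{n\to\infty}\frac1{r_n}\int_{\R^N}F_n\di x=\int_{\partial^*E}\int_\R\phi(x,t)\di t\di\Haus(x).
\]
\end{lemma}

\begin{proof}
Given $R>0$, let $d_n(x')=r_n^{1-N}\Haus(\partial^*E\cap B_{Rr_n}(x'))$. By Tonelli's Theorem,
\[
\frac1{r_n}\int_{\{d_n>0\}}F_n\di x'=\int_{\partial^*E}\int_{B_R}\frac{F_n(x+r_ny)}{d_n(x+r_ny)}\di y\di\Haus(x).
\]
For $x\in\partial^*E$ and $y\in B_R$, we have $d_n(x+r_ny)\to\omega_{N-1}(R^2-t^2)^{(N-1)/2}$ with $t=y\cdot\nu_E(x)$. This is the area of the section of $B_R$ at height $t$. Applying Fatou's Lemma twice and letting $R\to\infty$, we obtain the $\liminf$ inequality. Only $F_n\ge0$ and the convergence in measure were used here.

Next, $b_{r_n}(x+r_ny)$ converges locally in measure to $\beta(y\cdot\nu_E(x))$, where $\beta(t)=\int_{\{z_1>|t|\}}K$ and $\int_\R\beta=\int|z_1|K$. We apply the $\liminf$ inequality to $(Cb_{r_n}-F_n)_+\le Cb_{r_n}+G_n-F_n$ and get
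\[
\liminf_{n\to\infty}\frac1{r_n}\int_{\R^N}(Cb_{r_n}-F_n)\di x\ge\int_{\partial^*E}\int_\R(C\beta-\phi)\di t\di\Haus.
\]
By~\eqref{eq:bbm}, the terms containing $C$ cancel, and the $\limsup$ inequality follows.
\end{proof}

\section{Spectral estimates for Lipschitz potentials}\label{sec:spectral}

\subsection{Slowly varying potentials}

Given $\eta\in(0,1]$, we let $\mathcal U_\eta$ be the class of bounded $\eta$-Lipschitz functions $U\colon\R^N\to\R$ with $U(0)=0$. For $U\in\mathcal U_\eta$, we set
\[
\Lop=-\Delta+U,\qquad R(z)=(\Lop-z)^{-1},\qquad R_0(z)=(-\Delta-z)^{-1}.
\]
No constant in this subsection depends on $\sup|U|$, which is essential at the edge of the droplet. The next result is proved by a differential inequality in the style of Mourre~\cite{M81}. By stopping at $\im z=\eta$, we avoid any use of second derivatives of $U$.

\begin{proposition}\label{prop:virial}
Let $u,v\in\mathcal S$. There exists $C=C(N,u,v)$ such that, if $U\in\mathcal U_\eta$ and $z=\lambda\pm i\theta$ with $\frac12\le|\lambda|\le2$ and $\eta\le\theta\le1$, then
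\[
|\la R(z)u,v\ra|+\theta\|R(z)u\|^2\le C
\quad\text{and}\quad
|\la(R(z)-R_0(z))u,v\ra|\le C\Big(\theta^{1/4}+\frac\eta\theta\Big).
\]
\end{proposition}

\begin{proof}
By polarization and by taking adjoints, we may assume that $v=u$ and $z=\lambda+i\theta$. We let $w=R(z)u$ and $\Phi(z)=\la w,u\ra$, so that $\|w\|^2=\|R(\bar z)u\|^2=\theta^{-1}\im\Phi(z)$.

\smallskip
\textit{Step 1}. Since $|U(y)|\le\eta|y|$, testing the equation for $w$ with $w$ gives
\[
\|\nabla w\|^2\le C(1+\|w\|)^2+\eta\,\||y|w\|\,\|w\|.
\]
The identity $y_jR(z)=R(z)y_j-2R(z)\partial_jR(z)$ gives $\theta\||y|w\|\le C+2\|\nabla w\|$. Combining these bounds and using $\eta\le\theta$, we get
\begin{equation}\label{eq:weight}
\theta\,\||y|w\|\le C(1+\|w\|)\le C\theta^{-1/2}(1+|\Phi(z)|)^{1/2}.
\end{equation}

\smallskip
\textit{Step 2}. For $|t|\le1$, let $u_t=e^{Nt/2}u(e^t\,\cdot)$ and $U_t=e^{2t}U(e^t\,\cdot)$. By scaling,
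\[
\Phi(z)=e^{2t}\la(-\Delta+U_t-e^{2t}z)^{-1}u_t,u_t\ra.
\]
Since $|U_t-U|\le C\eta|t||y|$, the resolvent identity yields
\[
\big|e^{2t}\la R(e^{2t}z)u_t,u_t\ra-\Phi(z)\big|\le C\eta|t|\,\||y|R(e^{2t}z)u_t\|\,\|(-\Delta+U_t-e^{2t}\bar z)^{-1}u_t\|.
\]
As $t\to0$, the last two norms tend to $\||y|w\|$ and $\|w\|$, by the identity in Step~1 and because $U_t\to U$ pointwise and boundedly. Dividing by $|t|$ and setting $\dot u=y\cdot\nabla u+\frac N2u$, we get
\[
\big|2\Phi(z)+2z\Phi'(z)+\la\dot u,R(\bar z)u\ra+\la w,\dot u\ra\big|\le C\eta\,\||y|w\|\,\|w\|.
\]
In view of~\eqref{eq:weight} and $|z|\ge\frac12$, it follows that
\begin{equation}\label{eq:ode}
|\Phi'(z)|\le C(\theta^{-1/2}+\eta\theta^{-2})(1+|\Phi(z)|).
\end{equation}

\smallskip
\textit{Step 3}. We have $|\Phi(\lambda+i)|\le\|u\|^2$ and $\int_\eta^1(\theta^{-1/2}+\eta\theta^{-2})\di\theta\le3$. Gr\"onwall's Lemma thus gives $|\Phi(z)|\le C$, which is the first claim. Now let $z'=\lambda+i\sqrt\theta$. Integrating~\eqref{eq:ode}, we get $|\Phi(z)-\Phi(z')|\le C(\theta^{1/4}+\eta/\theta)$, and the same holds for $U=0$. Finally, by~\eqref{eq:weight} at $z'$,
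\[
|\la(R(z')-R_0(z'))u,u\ra|\le\eta\,\||y|R(z')u\|\,\|R_0(\bar z')u\|\le C\eta/\theta.\qedhere
\]
\end{proof}

The following result allows us to replace Schwartz functions by a Dirac mass.

\begin{lemma}\label{lem:delta}
There exist $u_{1},u_{-1}\in C_c^\infty(\R^N)$, with $\hat u_1=1$ on $\Sph$, and $C=C(N)$ such that
\[
\|\chi_{[-2,2]}(\Lop)\delta_0\|\le C
\quad\text{and}\quad
\|\chi_{[\lambda-\theta,\lambda+\theta]}(\Lop)(\delta_0-u_\lambda)\|\le C(\theta+\eta)
\]
for all $U\in\mathcal U_\eta$, $\theta\in(0,1]$ and $\lambda=\pm1$.
\end{lemma}

\begin{proof}
Let $v$ be in the range of $\chi_{[-2,2]}(\Lop)$. We have $-\Delta\Lop^jv=\Lop^{j+1}v-U\Lop^jv$ and $|U|\le2$ on $B_2$. Finitely many applications of interior $W^{2,p}$ estimates show that $v$ and $\Delta v$ are continuous and that $\|v\|_{L^\infty(B_1)}\le C\|v\|$. This is the first bound.

Cutting off a real fundamental solution of $-\Delta-\lambda$, we write $\delta_0=u_\lambda+(-\Delta-\lambda)\Gamma_\lambda$, where $u_\lambda\in C_c^\infty(B_1)$ and $\Gamma_\lambda\in L^1$ is supported in $B_1$. Taking Fourier transforms, we see that $\hat u_1=1$ on $\Sph$. If $v$ is in the range of $\chi_{[\lambda-\theta,\lambda+\theta]}(\Lop)$, then
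\[
|v(0)-\la v,u_\lambda\ra|\le C\|(\Lop-\lambda)v-Uv\|_{L^\infty(B_1)}\le C(\theta+\eta)\|v\|,
\]
by the first part of the proof applied to $v$ and to $(\Lop-\lambda)v$.
\end{proof}

We now show that waves emitted at the origin with energy close to $1$ travel along straight lines with equidistributed directions. The identity behind the proof is the one which leads to the transport equation in the high-frequency limit of the Helmholtz equation~\cite{BCKP02}. We let $\sigma=\frac12(2\pi)^{-N}\Haus$ on $\Sph$.

\begin{proposition}\label{prop:transport}
Let $\theta_n\to0^+$ and $U_n\in\mathcal U_{\eta_n}$ with $\eta_n/\theta_n\to0$, and set $\Hs_n=(\Lop_n-1)/\theta_n$. If $g_1,g_2\in C_c(\R)$, $v_1,v_2\in\mathcal S$ and $k\in\R^N$, then
\begin{equation}\label{eq:transport}
\frac1{\theta_n}\la e^{i\theta_nk\cdot y}g_1(\Hs_n)v_1,g_2(\Hs_n)v_2\ra
\to\int_{\Sph}\int_\R g_1(s-2k\cdot\xi)\overline{g_2(s)}\,\hat v_1(\xi)\overline{\hat v_2(\xi)}\di s\di\sigma(\xi).
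\end{equation}
\end{proposition}

\begin{proof}
We omit the index $n$. For $u,v\in\mathcal S$, the function $\la R_0(z)u,v\ra$ is the Cauchy transform of an integrable density which is smooth on $(0,\infty)$. It therefore has limits $\la R_0^\pm u,v\ra$ as $z\to1$ with $\pm\im z>0$, and
\begin{equation}\label{eq:jump}
\la R_0^+u,v\ra-\la R_0^-u,v\ra=2\pi i\int_{\Sph}\hat u\,\overline{\hat v}\di\sigma.
\end{equation}
By Proposition~\ref{prop:virial}, for each fixed $\zeta$ with $\pm\im\zeta>0$, we have
\begin{equation}\label{eq:lap}
\la R(1+\theta\zeta)u,v\ra\to\la R_0^\pm u,v\ra
\quad\text{and}\quad
\|R(1+\theta\zeta)u\|=O(\theta^{-1/2}).
\end{equation}

\smallskip
\textit{Step 1}. We first prove~\eqref{eq:transport} for $g_j(s)=(s-\zeta_j)^{-1}$ with $\im\zeta_j\in\{1,-2\}$. In this case the left-hand side equals $\theta\la e^{i\theta k\cdot y}w_1,w_2\ra$, where $w_j=R(1+\theta\zeta_j)v_j$. We set
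\[
m(\xi)=(2k\cdot\xi+\zeta_1-\bar\zeta_2)^{-1}\quad\text{and}\quad B=e^{i\theta k\cdot y}m(D).
\]
Since $\im(\zeta_1-\bar\zeta_2)\ne0$, the operator $m(D)$ is an integral of translations against an exponentially decaying weight. Hence it preserves $\mathcal S$, and $\|[U,m(D)]\|\le C\eta$. As $[-\Delta,e^{i\theta k\cdot y}]=e^{i\theta k\cdot y}(2\theta k\cdot D+\theta^2|k|^2)$, we get
\[
[\Lop,B]+\theta(\zeta_1-\bar\zeta_2)B=\theta e^{i\theta k\cdot y}+O(\theta^2+\eta)
\]
in operator norm. Testing this identity on $w_1$ and $w_2$, and using $\Lop w_j=v_j+(1+\theta\zeta_j)w_j$, we obtain
\[
\theta\la e^{i\theta k\cdot y}w_1,w_2\ra=\la w_1,B^*v_2\ra-\la Bv_1,w_2\ra+O(\theta+\eta/\theta).
\]
On the right-hand side we can replace $B$ by $m(D)$ with an error $O(\theta^{1/2})$. By~\eqref{eq:lap} and~\eqref{eq:jump}, the limit is $\pm2\pi i\int m\,\hat v_1\overline{\hat v_2}\di\sigma$ if $\im\zeta_1$ and $\im\zeta_2$ both have the sign $\pm$, and it is zero otherwise. By the Residue Theorem, this is the right-hand side of~\eqref{eq:transport}.

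\smallskip
\textit{Step 2}. Let $u\in\mathcal S$, let $c=\int|\hat u|^2\di\sigma$, and let $\rho_n$ be $\theta^{-1}$ times the spectral measure of $\Hs$ at $u$. For $\im\zeta>0$, we have
\[
\int_\R\frac{\im\zeta}{|s-\zeta|^2}\di\rho_n(s)=\im\la R(1+\theta\zeta)u,u\ra\to\pi c.
\]
By weak$^\star$ compactness on $\R\cup\{\infty\}$ and uniqueness in the Herglotz representation, the measures $\la s\ra^{-2}\rho_n$ converge narrowly to $c\la s\ra^{-2}\di s$. Thus $\theta^{-1}\|g(\Hs)u\|^2\to c\|g\|^2$ for every continuous $g$ with $|g(s)|\le C\la s\ra^{-1}$.

The functions used in Step~1 span a dense subspace of $L^2(\R)$, since a function orthogonal to all of them has vanishing Cauchy transform. Approximating $g_1$ and $g_2$ in $L^2(\R)$ by elements of this subspace, we conclude.
\end{proof}

\subsection{Spectral clusters and tails}

Let $V$ be a model potential and let $L\ge1$ bound its Lipschitz constant. For $x\in\R^N$ and $\kappa>0$, the unitary operator
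\[
\mathcal W_{x,\kappa}u=(\kappa/h)^{N/2}u(\kappa(\,\cdot-x)/h)
\]
transforms $H-V(x)$ into $\kappa^2\Lop$ and $\delta_x$ into $(\kappa/h)^{N/2}\delta_0$, where
\begin{equation}\label{eq:rescale}
U(y)=\frac{V(x+hy/\kappa)-V(x)}{\kappa^2}\quad\text{is $\eta$-Lipschitz with}\quad\eta=\frac{Lh}{\kappa^3}.
\end{equation}
The next bound should be compared with~\cite{KTZ07} for smooth potentials and with~\cite{Sm06} for Lipschitz metrics.

\begin{proposition}\label{prop:cluster}
If $V$ is a model potential, $x\in\R^N$ and $h\le\e\le1$, then
\begin{equation}\label{eq:cluster}
\int_0^\infty\Big\la\frac{\sqrt\lambda-1}\e\Big\ra^{-2N}\di e_x(\lambda)\le Ch^{-N}(\e+h\varrho(x)).
\end{equation}
\end{proposition}

\begin{proof}
We rescale with $\kappa=\max\{|1-V(x)|^{1/2},\e^{1/2},(Lh)^{1/3}\}\le C$, and we set $\lambda_0=(1-V(x))/\kappa^2$ and $\theta=\e/\kappa^2$. Then $\max\{|\lambda_0|,\theta,\eta\}=1$. We claim that
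\[
\|\chi_{[\lambda_0-\theta',\lambda_0+\theta']}(\Lop)\delta_0\|^2\le C\theta',\quad\text{where}\ \theta'=\max\{\theta,\eta\}.
\]
If $\theta'=1$, this is the first bound in Lemma~\ref{lem:delta}. Otherwise $\lambda_0=\pm1$, and the claim follows from the second bound, because Proposition~\ref{prop:virial} gives
\[
\|\chi_{[\lambda_0-\theta',\lambda_0+\theta']}(\Lop)u_{\lambda_0}\|^2\le2\theta'^2\|R(\lambda_0+i\theta')u_{\lambda_0}\|^2\le C\theta'.
\]
Scaling back, we obtain
\[
e_x([1-\e,1+\e])\le Ch^{-N}(\kappa^{N-2}\e+\kappa^{N-3}h)\le Ch^{-N}(\e+h\varrho(x)),
\]
where for $N=2$ we used $\kappa^{-1}\le1+\varrho(x)$. Together with~\eqref{eq:heat}, this gives
\[
e_x(\{\lambda:|\sqrt\lambda-1|\le2^j\e\})\le C2^{jN}h^{-N}(\e+h\varrho(x))
\]
for all $j\ge0$. Summing over $j$, we get~\eqref{eq:cluster}.
\end{proof}

The energy scale $\e$ corresponds to the length scale $h/\e$. Accordingly, for $h\le r\le1$, we set
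\[
\e=\frac hr,\qquad\Hs=\frac{H-1}\e,\qquad\di\varsigma=h^{1-N}\Big(\frac1r+\varrho\Big)\di x.
\]

\begin{lemma}\label{lem:tails}
If $V$ is a model potential, $g\in C_c^\infty(\R)$ and $m\ge0$, then
\[
\Big\|\Big\la\frac{\cdot-x}r\Big\ra^mg(\Hs)\delta_x\Big\|^2\le C_{g,m}\,h^{1-N}\Big(\frac1r+\varrho(x)\Big)\quad\text{for a.e.}\ x\in\R^N.
\]
\end{lemma}

\begin{proof}
We have $g(\Hs)=G(\sqrt H)$, where $G(\tau)=g((\tau^2-1)/\e)$ is even, vanishes unless $||\tau|-1|\le C\e$, and satisfies $|G^{(l)}|\le C_l\e^{-l}$. Let $\varphi$ be an even Schwartz function on $\R$ with $\hat\varphi=1$ near $0$ and $\supp\hat\varphi\subset[-1,1]$. For $t\ge1$, let $G_t$ be the convolution of $G$ with $(t/\e)\varphi(t\,\cdot/\e)$. By Taylor's formula near $\supp G$, and by the decay of $\varphi$ away from it,
\[
|G(\tau)-G_t(\tau)|\le C_l\,t^{-l}\la(|\tau|-1)/\e\ra^{-N}\quad\text{for all}\ l\in\N.
\]
By~\eqref{eq:speed}, the kernel of $G_t(\sqrt H)$ vanishes for $|x-x'|>tr$. Hence~\eqref{eq:cluster} gives
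\[
\|\chi_{B_{tr}(x)^c}\,g(\Hs)\delta_x\|^2\le C_l\,t^{-2l}h^{-N}(\e+h\varrho(x)).
\]
The case $m=0$ follows directly from~\eqref{eq:cluster}, and we conclude by summing over dyadic $t$.
\end{proof}

\subsection{Localization}

We now return to general potentials. We mark with a tilde the operators associated with a model potential $\widetilde V$, and $\varrho$ refers to $\widetilde V$.

\begin{lemma}\label{lem:local}
Let $k\ge1$ be an integer, let $4Nkh\le\ell\le1$, and let $A$ be a bounded measurable set such that $V=\widetilde V$ near $A^\ell$. Then
\[
\Pi\chi_A=\chi_{A^\ell}X\chi_A+ZY^k\chi_A,
\]
where $\|Z\|\le1$, the operators $X$ and $Y\ge0$ depend only on $(\widetilde V,h,k,\ell,A)$, and
\[
\|Y\|_{\Sch_2}^2\le Ch^{1-N}\Big(\frac k\ell\,|A^\ell|+1\Big)
\]
with $C=C(N,\widetilde V)$. If $\ell=4Nkh$, then we can take $X=0$.
\end{lemma}

\begin{proof}
Let $\e=4Nkh/\ell\in[h,1]$ and $a(\tau)=||\tau|-1|/\e$. Let $p$ be the probability density on $\R$ proportional to $(\sin(2t)/(2t))^{2Nk}$, so that $\supp\hat p\subset[-4Nk,4Nk]$. The normalizing integral is at least $(\sin1)^{2Nk}\ge2^{-Nk}$. Hence, for $a\ge1$,
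\[
\int_{\{|t|\ge a\}}p\di t\le2^{Nk}(2a)^{1-2Nk}\le a^{-Nk}.
\]
Therefore $g_1=\chi_{[-1,1]}*\e^{-1}p(\cdot/\e)$ satisfies $|\chi_{[-1,1]}-g_1|\le\min\{1,a(\tau)^{-N}\}^k$.

Next, let $\varphi\ge0$ be a non-zero even Schwartz function with $\supp\hat\varphi\subset[-1,1]$. The function $\beta=\varphi*\la\cdot\ra^{-N}$ is comparable to $\la\cdot\ra^{-N}$. For $C_0=C_0(N)$ large, the function
\[
g_2(\tau)=C_0\,\beta\Big(\frac{\tau-1}\e\Big)+C_0\,\beta\Big(\frac{\tau+1}\e\Big)
\]
thus satisfies $\min\{1,a(\tau)^{-N}\}\le g_2(\tau)\le C\la a(\tau)\ra^{-N}$. It follows that
\[
\Pi=g_1(\sqrt H)+Zg_2(\sqrt H)^k\quad\text{with}\ \|Z\|\le1.
\]
If $\e=1$, then $g_2\ge1$ on $[-1,1]$, and the same holds with $g_1=0$.

The Fourier transforms of $g_1$ and $g_2^k$ are supported in $[-\ell/h,\ell/h]$. After multiplying on the right by $\chi_A$, we can therefore replace $H$ by $\widetilde H$ in both functions. Each factor $g_2(\widetilde H^{1/2})$ enlarges supports by at most $h/\e\le\ell/k$. The decomposition then holds with
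\[
X=g_1(\widetilde H^{1/2})\quad\text{and}\quad Y=\chi_{A^\ell}\,g_2(\widetilde H^{1/2})\chi_{A^\ell}.
\]
The bound on $Y$ follows from~\eqref{eq:cluster} and $\varrho\in L^1(\R^N)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $E$ is a bounded set of finite perimeter. Except in the last subsection, $V$ is a model potential.

We fix a real function $\psi\in C_c^\infty((-4,-1))$ with $\sum_{j\in\mathbb Z}\psi(2^js)^2=1$ for $s<0$, so that $\int\psi^2|s|^{-1}\di s=\log2$. We let $\Psi_r=\psi(\Hs)=\psi(r(H-1)/h)$ and $J=\lfloor\log_2(1/h)\rfloor$. Since $H\ge0$, we can write
\begin{equation}\label{eq:dyadic}
\Pi=\sum_{j=1}^J\Psi_{2^jh}^2+\Psi_*^2,
\qquad 0\le\Psi_*\le\chi_{[1-4h,1]}(H),
\qquad\rank\Psi_*\le Ch^{1-N}.
\end{equation}
The last bound follows from~\eqref{eq:rank}, with $\mu'=\frac32$, and from~\eqref{eq:cluster}.

\subsection{A priori bound}

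We begin with an estimate of the correct order.

\begin{proposition}\label{prop:schatten}
If $1-\frac1N<\gamma<1$, then $\tr f_0(S)^\gamma\le Ch^{1-N}|\log h|$.
\end{proposition}

The proof rests on the following local estimate. For a cube $Q$ of side $r$ and center $x_Q$, we set $\Lambda_Q(x)=\la(x-x_Q)/r\ra$.

\begin{lemma}\label{lem:cube}
If $\frac12\le\gamma<1$ and $A\subset\R^N$ is measurable, then
\[
\|\chi_A\Psi_r\chi_Q\|_{\Sch_{2\gamma}}^{2\gamma}\le C\Big(\int_A\Lambda_Q^{-4N}\di\varsigma\Big)^\gamma\varsigma(Q)^{1-\gamma}.
\]
\end{lemma}

\begin{proof}
Pick $g\in C_c^\infty(\R;[0,1])$ equal to $1$ on $\supp\psi$, and set $Z=g(\Hs)\chi_Q$ and $q=\frac{2\gamma}{1-\gamma}\ge2$. By H\"older's inequality,
\[
\|\chi_A\Psi_r\chi_Q\|_{\Sch_{2\gamma}}\le\|\chi_A\Psi_r\Lambda_Q^{-2N}\|_{\Sch_2}\,\|\Lambda_Q^{2N}Z\|_{\Sch_q}.
\]
We have $\Lambda_Q(x)\le C\Lambda_Q(x')\la(x-x')/r\ra$. By Lemma~\ref{lem:tails}, the square of the first factor is thus at most $C\int_A\Lambda_Q^{-4N}\di\varsigma$. By~\eqref{eq:traces} and the same lemma,
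\[
\|\Lambda_Q^{2N}Z\|_{\Sch_q}^q\le\|\Lambda_Q^{Nq}Z\|_{\Sch_2}^2\le C\varsigma(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:schatten}]
For each $r=2^jh$, $1\le j\le J$, we tile $\R^N$ by cubes $Q$ of side $r$. We choose $A_Q\in\{E,E^c\}$ with $|A_Q\cap Q|\le\frac12|Q|$. By~\eqref{eq:dyadic}, we have $\Pi=\sum ZZ^*$, where $Z$ runs over $\Psi_*$ and the operators $\Psi_r\chi_Q$. We multiply this identity by $f_0(M)^{1/2}$ on both sides and use~\eqref{eq:traces} and~\eqref{eq:min} to get
\[
\tr f_0(M)^\gamma\le\sum_Z\tr(Z^*f_0(M)Z)^\gamma\le Ch^{1-N}+\sum_r\sum_Q\|\chi_{A_Q}\Psi_r\chi_Q\|_{\Sch_{2\gamma}}^{2\gamma}.
\]
We fix $r$ and set
\[
\vartheta_Q=r^{-N}\int_{A_Q}\Lambda_Q^{-4N}\di x\le C,
\qquad
\tau_Q=r^{-N}\int_{\R^N}\Lambda_Q^{-4N}(r\varrho)^{1/\gamma}\di x.
\]
Since $r\varrho\le1+(r\varrho)^{1/\gamma}$, Lemma~\ref{lem:cube} bounds the term of $Q$ by
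\[
C(r/h)^{N-1}(\vartheta_Q+\tau_Q)^\gamma(1+\tau_Q)^{1-\gamma}\le C(r/h)^{N-1}\big(\vartheta_Q^{1-1/N}+\tau_Q^\gamma+\tau_Q\big).
\]
It is thus enough to prove that each of the last three quantities has sum over $Q$ at most $Cr^{1-N}$.

Let $Q_l$ be the open cube of side $2^lr$ concentric with $Q$. Since $|Q_l\setminus A_Q|\ge r^N/2$, we have
\[
|A_Q\cap Q_l|\le2^{lN+1}\min\{|Q_l\cap E|,|Q_l\setminus E|\}.
\]
The relative isoperimetric inequality then gives
\[
\vartheta_Q^{1-1/N}\le Cr^{1-N}\sum_{l\ge0}2^{-3(N-1)l}P(E;Q_l).
\]
As $\sum_QP(E;Q_l)\le C2^{lN}P(E)$ and $3(N-1)>N$, the first sum is at most $Cr^{1-N}$.

The other two sums vanish unless $N=2$. In that case $\varrho\in L^{1/\gamma}$, so $\sum_Q\tau_Q\le Cr^{1/\gamma-2}\le C/r$. Finally, we split the integral defining $\tau_Q$ along the cubes $Q'$ of the tiling. Since $8\gamma>2$ and only $O(r^{-2})$ cubes meet $\supp\varrho$, H\"older's inequality gives
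\[
\sum_Q\tau_Q^\gamma\le Cr^{1-2\gamma}\sum_{Q'}\Big(\int_{Q'}\varrho^{1/\gamma}\di x\Big)^\gamma\le Cr^{1-2\gamma}\,r^{-2(1-\gamma)}=\frac Cr.\qedhere
\]
\end{proof}

\subsection{Blow-up at the reduced boundary}

We fix an integer $l\ge0$ and let $f(t)=t^lf_0(t)$, so that $0\le f\le f_0$. The density of the trace at scale $r$ is
\[
F_{h,r}(x)=h^{N-1}r\,\la f(M)\Psi_r\delta_x,\Psi_r\delta_x\ra.
\]
By Lemma~\ref{lem:tails}, it satisfies
\begin{equation}\label{eq:Fbound}
0\le F_{h,r}\le C(1+r\varrho).
\end{equation}

\begin{proposition}\label{prop:blowup}
There exists a Borel function $\phi\colon\partial^*E\times\R\to[0,\infty)$ such that
\begin{equation}\label{eq:mass}
\int_\R\phi(x_0,t)\di t=\frac{\log2}{(2\pi)^{N-1}}\,\frac{\omega_{N-1}}{2\pi^2}\,(1-V(x_0))_+^{\frac{N-1}2}\,\mathscr I(f)
\end{equation}
and the following holds. If $r_n\to0^+$ and $h_n/r_n\to0^+$, then, for $\Haus$-a.e.\ $x_0\in\partial^*E$,
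\[
F_{h_n,r_n}(x_0+r_ny)\to\phi(x_0,y\cdot\nu_E(x_0))\quad\text{in}\ L^1_{\rm loc}(\R^N).
\]
\end{proposition}

\begin{proof}
We write $\nu=\nu_E(x_0)$ and omit the index $n$ where possible. In Steps~1--4 we assume that $V(x_0)<1$, and we set $\kappa_0=\sqrt{1-V(x_0)}$. Then $\varrho$ is bounded near $x_0$. By~\eqref{eq:Fbound}, it suffices to show that every subsequence has a further subsequence converging for a.e.\ $y$.

\smallskip
\textit{Step 1: the limit space}. Let $\mathcal K=L^2(\R\times\Sph,\mathrm ds\di\sigma)$. We fix a countable family of functions $g\in C_c^\infty(\R)$ which contains $\psi$ and is total in $L^2(\R)$, each being supported in $(-\infty,0)$ or in $(0,\infty)$. We also fix a countable family of functions $u\in\mathcal S$ which contains the function $u_1$ of Lemma~\ref{lem:delta} and whose Fourier transforms are total in $L^2(\sigma)$. We let $\mathcal D$ be the span of the tensors $g\otimes u$. The linear map $\Theta\mapsto\hat\Theta$ sending $g\otimes u$ to $g(s)\hat u(\xi)$ has dense range in $\mathcal K$.

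Given $y\in\R^N$, for large $n$ we set $x=x_0+ry$, $\kappa=\sqrt{1-V(x)}$ and $\theta=\e/\kappa^2$. We define a linear map $\mathcal J_n^y\colon\mathcal D\to L^2(\R^N)$ by
\[
\mathcal J_n^y(g\otimes u)=\theta^{-1/2}g(\Hs)\,\mathcal W_{x,\kappa}u.
\]
Under the rescaling~\eqref{eq:rescale}, the operator $\Hs$ becomes $(\Lop-1)/\theta$, and $(\,\cdot-x)/(\kappa r)$ becomes $\theta$ times the position. Moreover, $\theta\to0$ and $\eta/\theta=Lr/\kappa\to0$. Proposition~\ref{prop:transport} hence gives
\begin{equation}\label{eq:char}
\la e^{ik\cdot(\,\cdot-x)/(\kappa r)}\mathcal J_n^y\Theta,\mathcal J_n^y\Theta'\ra\to\la e^{2i(k\cdot\xi)\mathsf t}\hat\Theta,\hat\Theta'\ra_{\mathcal K},
\quad\text{where}\ \mathsf t=i\partial_s,
\end{equation}
for all $k\in\R^N$ and $\Theta,\Theta'\in\mathcal D$.

\smallskip
\textit{Step 2: the two projections}. On $\mathcal K$ we consider the orthogonal projections
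\[
\Pi_\infty=\chi_{(-\infty,0)}(s)\quad\text{and}\quad P_t=\chi_{(-\infty,0)}\big(t+2\kappa_0(\xi\cdot\nu)\mathsf t\big),\quad t\in\R.
\]
We claim that, along a subsequence, for a.e.\ $y$ and all $\Theta\in\mathcal D$,
\begin{equation}\label{eq:weak}
\|\Pi\mathcal J_n^y\Theta\|\to\|\Pi_\infty\hat\Theta\|
\quad\text{and}\quad
\|\chi_E\mathcal J_n^y\Theta\|\to\|P_{y\cdot\nu}\hat\Theta\|.
\end{equation}
The first limit follows from~\eqref{eq:char} with $k=0$, since $\Pi g(\Hs)$ is either $g(\Hs)$ or $0$.

For the second, consider the image of the measure $|\mathcal J_n^y\Theta|^2\di x'$ under $x'\mapsto(x'-x_0)/r$. By~\eqref{eq:char} and L\'evy's Continuity Theorem, it converges narrowly to the joint spectral measure of $y+2\kappa_0\xi\mathsf t$ at $\hat\Theta$. This limit does not charge $\nu^\perp$, because $\xi\cdot\nu\ne0$ a.e.\ and $\mathsf t$ has no eigenvalues. The second limit in~\eqref{eq:weak} thus holds with $E$ replaced by the half-space $E_0=\{x':(x'-x_0)\cdot\nu<0\}$. By tightness, it only remains to control the mass on
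\[
A_n=(E\triangle E_0)\cap B_{Rr}(x_0),\quad R\in\N.
\]

For $y\in B_R$ we have $|\mathcal W_{x,\kappa}u|\le Ch^{N/2}K_h(\,\cdot-x)$. Jensen's inequality therefore gives
\[
\|\chi_{A_n}\mathcal J_n^y(g\otimes u)\|^2\le\frac{Ch^N}\e\int_{\R^N}K_h(x'-x)\,\|\chi_{A_n}g(\Hs)\delta_{x'}\|^2\di x'.
\]
Integrating in $y$ and using Lemma~\ref{lem:tails} and De Giorgi's Theorem, we get
\[
\int_{B_R}\|\chi_{A_n}\mathcal J_n^y(g\otimes u)\|^2\di y\le\frac{Ch^N}{\e r^N}\,\|\chi_{A_n}g(\Hs)\|_{\Sch_2}^2\le C\,\frac{|A_n|}{r^N}\to0.
\]
A diagonal argument over the countably many triples $(R,g,u)$ proves the claim.

\smallskip
\textit{Step 3: products}. We fix $y$ for which~\eqref{eq:weak} holds, and we use convergence on varying Hilbert spaces in the sense of~\cite{KS03}. For contractions $B_n$ on $L^2(\R^N)$ and $B$ on $\mathcal K$, we write $B_n\leadsto B$ if
\[
\|B_n\mathcal J_n^y\Theta-\mathcal J_n^y\Theta'\|\to\|B\hat\Theta-\hat\Theta'\|\quad\text{for all}\ \Theta,\Theta'\in\mathcal D.
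\]
All the operators in~\eqref{eq:weak} are orthogonal projections. Polarizing and expanding the square, we thus get $\Pi\leadsto\Pi_\infty$ and $\chi_E\leadsto P_{y\cdot\nu}$.

This convergence is stable under products. Indeed, let also $B'_n\leadsto B'$, and choose $\Theta''$ with $\|B'\hat\Theta-\hat\Theta''\|<\delta$. Then, for large $n$, replacing $B_nB_n'\mathcal J_n^y\Theta$ by $B_n\mathcal J_n^y\Theta''$, and $BB'\hat\Theta$ by $B\hat\Theta''$, produces errors smaller than $\delta$.

Hence $M^m\leadsto(\Pi_\infty P_{y\cdot\nu}\Pi_\infty)^m$ for all $m\ge1$, and the corresponding quadratic forms converge on $\mathcal D$. Finally, Lemma~\ref{lem:delta} gives
\[
(h^{N-1}r)^{1/2}\,\Psi_r\delta_x=\kappa^{\frac{N-2}2}\mathcal J_n^y(\psi\otimes u_1)+O\big(\theta^{-1/2}(\theta+\eta)\big)
\]
in $L^2(\R^N)$, and the error tends to $0$. Since $\hat u_1=1$ on $\Sph$, the required convergence holds with
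\[
\phi(x_0,t)=\kappa_0^{N-2}\,\la f(\Pi_\infty P_t\Pi_\infty)\psi,\psi\ra_{\mathcal K}.
\]

\smallskip
\textit{Step 4: the constant}. We fix $\xi$ with $v=2\kappa_0\,\xi\cdot\nu\ne0$ and work in the fiber $L^2(\R)$. There $P_t=e^{its/v}P_0e^{-its/v}$. Setting $B=f(\Pi_\infty P_0\Pi_\infty)^{1/2}$, Plancherel's Theorem gives
\[
\int_\R\la f(\Pi_\infty P_t\Pi_\infty)\psi,\psi\ra\di t=\int_\R\|B(e^{-its/v}\psi)\|^2\di t=2\pi|v|\,\|B\psi\|_{\Sch_2}^2,
\]
where in the last term $\psi$ acts by multiplication.

We diagonalize $B$ by the Mellin transform, as in~\cite{LW80}. The kernel of $P_0$ is $\frac12\delta(s-s')\pm\frac i{2\pi}\,{\rm p.v.}\frac1{s-s'}$. Under the unitary map $g\mapsto e^{a/2}g(-e^a)$ from $L^2(-\infty,0)$ to $L^2(\R)$, the operator $\Pi_\infty P_0\Pi_\infty$ becomes the convolution with $\frac12\delta\mp\frac i{4\pi}\,{\rm p.v.}\frac1{\sinh(a/2)}$. Its symbol $m(\tau)$ is one of the two functions $\frac12(1\pm\tanh\pi\tau)$, so that $|m'|=2\pi m(1-m)$. Hence
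\[
\|B\psi\|_{\Sch_2}^2=\frac1{2\pi}\int_\R\psi(-e^a)^2\di a\int_\R f(m(\tau))\di\tau=\frac{\log2}{4\pi^2}\,\mathscr I(f).
\]
Since $\int_{\Sph}2\pi|v|\di\sigma=2\kappa_0\,\omega_{N-1}(2\pi)^{1-N}$, we obtain~\eqref{eq:mass}.

\smallskip
\textit{Step 5: the edge and the forbidden region}. We now let $V(x_0)\ge1$ and prove the statement with $\phi(x_0,\cdot)=0$. Since $\varrho\in L^1$, by~\cite[Sec.~2.4.3]{EG15} we can discard an $\Haus$-negligible set and assume that
\begin{equation}\label{eq:density}
\int_{B_\ell(x_0)}\varrho\di x=o(\ell^{N-1})\quad\text{as}\ \ell\to0^+.
\end{equation}
Then $r\varrho(x_0+r\,\cdot)\to0$ in $L^1_{\rm loc}$. By~\eqref{eq:Fbound}, it suffices to show that $\int_{Q_0}F_{h,r}(x_0+ry)\di y\to0$ for each closed cube $Q_0$ of side at most $1$ which does not meet $\nu^\perp$.

Suppose that $Q_0\subset\{y\cdot\nu<0\}$. The other case follows by exchanging $E$ and $E^c$. Pick $\varphi\in C_c^\infty(\{y\cdot\nu<0\};[0,1])$ equal to $1$ on $Q_0$, and set $\varphi_r=\varphi((\,\cdot-x_0)/r)$ and $\chi=\chi_{x_0+rQ_0}$. We claim that
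\begin{equation}\label{eq:slow}
\|[\Psi_r,\varphi_r]\|\to0.
\end{equation}
Let $w=(\Hs\mp i)^{-1}w_0$ with $\|w_0\|=1$, so that $\|w\|\le1$ and $\|(H-1)w\|\le\e$. Let $\zeta=r\partial_j\varphi_r$. Since $1-V\le Cr$ on $\supp\zeta$, we have
\[
h^2\|\nabla(\zeta w)\|^2=\re\la(H-1)w,\zeta^2w\ra+\int(1-V)\zeta^2|w|^2\di x+h^2\|w\nabla\zeta\|^2\le C(\e+r).
\]
It follows that
\[
[\Hs,\varphi_r]w=-2h\operatorname{div}(rw\nabla\varphi_r)+hr\,w\Delta\varphi_r
\]
has norm at most $C\sqrt{\e+r}$. Thus $\|[(\Hs\mp i)^{-1},\varphi_r]\|\to0$, and~\eqref{eq:slow} follows by the Stone--Weierstrass Theorem.

Now $(1-\varphi_r)\Psi_r\chi=[\Psi_r,\varphi_r]\chi$. By Lemma~\ref{lem:cube} with $\gamma=\frac12$ and by~\eqref{eq:density}, we have $\|\Psi_r\chi\|_{\Sch_1}\le C(r/h)^{N-1}$. Using Lemma~\ref{lem:tails}, we get
\[
\|\chi_{E^c}\Psi_r\chi\|_{\Sch_2}^2\le C\varsigma(\supp\varphi_r\setminus E)+2\|[\Psi_r,\varphi_r]\|\,\|\Psi_r\chi\|_{\Sch_1}=o\big((r/h)^{N-1}\big),
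\]
where the first term is controlled by De Giorgi's Theorem and~\eqref{eq:density}. By~\eqref{eq:min}, the integral over $Q_0$ is at most $(h/r)^{N-1}\|\chi_{E^c}\Psi_r\chi\|_{\Sch_2}^2$, which concludes the proof.
\end{proof}

\subsection{Polynomial test functions}

We now combine the blow-up with Lemma~\ref{lem:bbm}.

\begin{proposition}\label{prop:poly}
If $V$ is a model potential, then~\eqref{eq:widom} holds for $f(t)=t^lf_0(t)$ and every integer $l\ge0$.
\end{proposition}

\begin{proof}
Let $\bar F_{h,r}(x)$ be the average of $F_{h,r}$ on $B_r(x)$, so that
\[
\mathscr T(h,r):=h^{N-1}\tr(\Psi_rf(M)\Psi_r)=\frac1r\int_{\R^N}\bar F_{h,r}\di x.
\]
Let $A$ be the one of the sets $E$, $E^c$ which does not contain $x$. By~\eqref{eq:min} and Lemma~\ref{lem:tails},
\[
\bar F_{h,r}(x)\le\frac{h^{N-1}r}{|B_r|}\int_A\|\chi_{B_r(x)}\Psi_r\delta_{x'}\|^2\di x'\le C\int_AK_r(x-x')(1+r\varrho(x'))\di x'.
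\]
This means that $\bar F_{h,r}\le Cb_r+G_r$, where $\|G_r\|_{L^1}=Cr\int b_r\varrho\di x$. The last integral is bounded and tends to $0$ with $r$, because $0\le b_r\le1$, $b_r\to0$ in $L^1$ and $\varrho\in L^1$. In particular, by~\eqref{eq:bbm}, we have $0\le\mathscr T(h,r)\le C$ for $h\le r\le1$.

Let $r_n\to0^+$ and $h_n/r_n\to0^+$. By Proposition~\ref{prop:blowup}, the blow-ups of $\bar F_{h_n,r_n}$ converge to the averages of $\phi(x_0,y\cdot\nu_E(x_0))$ on unit balls. This averaging does not change the integral in the normal variable. Lemma~\ref{lem:bbm} and~\eqref{eq:mass} hence give
\[
\mathscr T(h_n,r_n)\to\mathscr T_0:=(2\pi)^{1-N}\,\mathscr P(E)\,\mathscr I(f)\log2.
\]
As the sequences are arbitrary, for each $\delta>0$ there is $j_0$, independent of $h$, such that $|\mathscr T(h,2^jh)-\mathscr T_0|<\delta$ whenever $j_0\le j\le J-j_0$. By~\eqref{eq:dyadic}, we conclude that
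\[
h^{N-1}\tr f(S)=\sum_{j=1}^J\mathscr T(h,2^jh)+O(1)=(\mathscr T_0+o(1))\,\frac{|\log h|}{\log2}.\qedhere
\]
\end{proof}

\subsection{Conclusion}

We finally consider a general potential satisfying (H).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\widetilde V$ be given by Lemma~\ref{lem:model}. We apply Lemma~\ref{lem:local} to both $V$ and $\widetilde V$, with $A=E$, $k=2$ and a small fixed $\ell$. Subtracting the two decompositions, we get
\[
\|(\Pi-\widetilde\Pi)\chi_E\|_{\Sch_1}\le2\|Y\|_{\Sch_2}^2\le Ch^{1-N}.
\]
Hence $|\tr S^m-\tr\widetilde S^m|\le Cmh^{1-N}$ for $m\ge1$, and $\|T-\widetilde T\|_{\Sch_q}^q\le Ch^{1-N}$ for $q\in[1,2]$. Since $\tr f_0(S)^\gamma=\|T\|_{\Sch_{2\gamma}}^{2\gamma}$, Propositions~\ref{prop:schatten} and~\ref{prop:poly} extend to $V$.

Let $a_h=(2\pi h)^{1-N}|\log h|$ and let $(\lambda_i)$ be the non-zero eigenvalues of $S$. The measures $a_h^{-1}\sum_if_0(\lambda_i)\delta_{\lambda_i}$ on $[0,1]$ converge to $\mathscr P(E)\di t$ in the sense of moments, and hence weakly. Consequently,
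\begin{equation}\label{eq:middle}
\frac1{a_h}\sum_{\delta<\lambda_i<1-\delta}f(\lambda_i)\to\mathscr P(E)\int_\delta^{1-\delta}\frac{f(t)}{t(1-t)}\di t
\end{equation}
for every $\delta\in(0,\frac12)$ and every bounded Borel function $f$ which is continuous a.e. If $|f|\le Cf_0^\gamma$, we pick $\gamma'$ with $1-\frac1N<\gamma'<\min\{\gamma,1\}$. The remaining eigenvalues contribute at most
\[
Ca_h^{-1}\delta^{\gamma-\gamma'}\tr f_0(S)^{\gamma'}\le C\delta^{\gamma-\gamma'}.
\]
Letting $\delta\to0^+$, we obtain~\eqref{eq:widom}.
\end{proof}

\section{Proof of Theorem \ref{thm:plunge}}\label{sec:plunge}

Here we use Lemma~\ref{lem:local} with $k$ large, exploiting that its constant does not depend on $k$.

\begin{proof}[Proof of Theorem~\ref{thm:plunge}]
Let $\widetilde V$ be given by Lemma~\ref{lem:model}, and fix $\ell_0\in(0,\frac13]$ such that $V=\widetilde V$ near $E^{\ell_0}$.

\smallskip
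\textit{Proof of (i)}. Let $k=\lceil|\log\delta|\rceil$. Each eigenvalue of $S$ in $(\delta,1-\delta)$ gives a singular value of $T$ larger than $\delta\ge e^{-k}$, so it is enough to count the latter. If $4Nkh>\ell_0$, the claim follows from $\rank\Pi\le Ch^{-N}\le Ch^{1-N}k$.

Otherwise, let $\ell_j=2^{-j}\ell_0$ and let $n$ be the largest index with $\ell_n\ge4Nkh$. Writing $d=\dist(\cdot,\partial E)$, we split $E$ into the sets
\[
A_0=E\cap\{d>\ell_0\},\qquad A_j=E\cap\{\ell_j<d\le2\ell_j\}\quad(1\le j\le n),\qquad A_{n+1}=E\cap\{d\le\ell_n\}.
\]
We apply Lemma~\ref{lem:local} to $A_j$, with $\ell=\ell_j$ if $j\le n$ and with $\ell=4Nkh$ if $j=n+1$. In the first case $A_j^\ell\subset\overline E$, and $|\overline E\setminus E|=0$. In the second case $X=0$. In both cases $|A_j^\ell|\le C\ell$, by~\eqref{eq:mink} and because $\ell_0$ is fixed. Therefore
\[
T=\sum_{j=0}^{n+1}\chi_{E^c}Z_jY_j^k\chi_{A_j},
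\qquad
\Sigma:=\sum_{j=0}^{n+1}\|Y_j\|_{\Sch_2}^2\le Ch^{1-N}k\log\Big(2+\frac1{kh}\Big).
\]
The part of $Y_j^k$ coming from the eigenvalues of $Y_j$ above $1/e$ has rank at most $e^2\|Y_j\|_{\Sch_2}^2$. The rest has squared Hilbert--Schmidt norm at most $e^{2-2k}\|Y_j\|_{\Sch_2}^2$. Since the sets $A_j$ are disjoint, we get $T=T_1+T_2$ with
\[
\rank T_1\le e^2\Sigma\quad\text{and}\quad\|T_2\|_{\Sch_2}^2\le e^{2-2k}\Sigma.
\]
Thus $T$ has at most $2e^2\Sigma$ singular values larger than $e^{-k}$, which proves (i).

\smallskip
\textit{Proof of (ii)}. Let $t_1\ge t_2\ge\dots$ be the positive values of $\min\{\lambda,1-\lambda\}$, as $\lambda$ runs over the eigenvalues of $S$ with multiplicity. By (i), we have $i\le Ca_h|\log t_i|$, that is, $t_i\le e^{-i/(Ca_h)}$. Since $f^*$ is non-decreasing,
\[
\frac1{a_h}\sum_{t_i\le\delta}f^*(t_i)\le C\int_0^\infty f^*(\min\{\delta,e^{-s}\})\di s.
\]
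The right-hand side does not depend on $h$. By the assumption on $f^*$ and the Dominated Convergence Theorem, it tends to $0$ as $\delta\to0^+$. Since $E$ has finite perimeter, \eqref{eq:middle} applies, and~\eqref{eq:widom} follows.
\end{proof}

\end{document}
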